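\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
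\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Detecting the cone conjecture via Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the structure theorem of Oda, Y\'a\~nez and Z\'u\~niga for Cox rings of Morrison--Kawamata dream spaces, and we prove a converse for klt Calabi--Yau pairs with finitely generated class group. The underlying variety is a Morrison--Kawamata dream space if and only if its Cox ring is finitely generated over each rational polyhedral cone of pseudo-effective classes and needs a bounded number of generators in each degree. The bound alone already produces a rational polyhedral fundamental domain. Granting the existence of good minimal models, the dream space property is equivalent to finite generation of the Cox ring up to pseudo-automorphisms. A smooth plt Calabi--Yau fourfold shows that this last equivalence fails in general.
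\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cox ring of a projective variety $X$ gathers the sections of all divisor classes in one $\Cl(X)$-graded algebra. Hu and Keel \cite{HK00} proved that it is finitely generated exactly when $X$ is a Mori dream space. Thus a property of a single ring detects the finiteness of the birational geometry of $X$. In this paper we study the corresponding statement for varieties whose birational geometry is finite only up to symmetry.

Varieties of Fano type are Mori dream spaces \cite{BCHM10}, but Calabi--Yau varieties often are not \cite{AHL10,ALU26}. For these, the cone conjecture of Morrison, Kawamata and Totaro \cite{Mor93,Kaw97,Tot10} predicts a rational polyhedral fundamental domain for the action of pseudo-automorphisms on the movable cone. It is known for surfaces \cite{Tot10}. Given good minimal models, it is equivalent to its analogue for the effective cone \cite{GLSW24}, and it holds for rationally connected pairs \cite{Xu26}. Choi, Li, Li and Zhou \cite{CLLZ25} turned its conclusion into the definition of a \emph{Morrison--Kawamata dream space} (Definition~\ref{def:MKD}).

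Oda, Y\'a\~nez and Z\'u\~niga \cite[Theorem~1]{OYZ26} showed that the small modifications of such a space are GIT quotients of the spectrum of its Cox ring. They also showed that this ring is a direct limit of inverse limits of finitely generated algebras. For Wehler type hypersurfaces they found generators that form finitely many orbits. These results pass from the cones to the ring. We are mainly concerned with the opposite direction.

\medskip
Let $b(D)$ be the number of elements of degree $D$ in a minimal homogeneous generating set of $\Cox(X)$. We call $\Cox(X)$ \emph{finitely generated up to symmetry} if the classes with $b(D)\neq0$ form finitely many orbits under $\PsAut(X)$. We call it \emph{locally finitely generated} if, for each rational polyhedral cone $\Pi$ of pseudo-effective classes, the subring $\mathcal R(\Pi)$ with degrees in $\Pi$ is finitely generated. Our main result is a Hu--Keel theorem for Calabi--Yau pairs.

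\begin{introthm}\label{thm:main}
Let $(X,\Delta)$ be a complex projective $\qq$-factorial klt Calabi--Yau pair with finitely generated class group. The following are equivalent:
\begin{enumerate}
\item $X$ is a Morrison--Kawamata dream space.
\item $\Cox(X)$ is locally finitely generated and finitely generated up to symmetry.
\item $\Cox(X)$ is locally finitely generated and the function $b$ is bounded.
\end{enumerate}
If good minimal models exist in dimension $\dim X$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Cox(X)$ is finitely generated up to symmetry.
\end{enumerate}
\end{introthm}

The implication (1)$\Rightarrow$(2) needs no Calabi--Yau hypothesis (Proposition~\ref{prop:MKD}). It strengthens \cite[Theorem~1(4)]{OYZ26}: the subalgebras considered there are themselves finitely generated, and the translates of one of them span $\Cox(X)$. The substance of Theorem~\ref{thm:main} lies in the converses. Good minimal models exist in dimension at most three. Their existence in all dimensions has been announced in \cite{OAI26} (see \cite[\S1]{Xu26}). We keep it as an explicit hypothesis, used only for (4).

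Condition (3) mentions no group, so the pseudo-automorphisms have to be constructed from a numerical property of the ring. This step requires neither local finite generation nor any conjecture, and it tolerates slow growth of $b$. Write $\Eff^+(X)$ for the convex hull of the rational pseudo-effective classes.

\begin{introthm}\label{thm:cone}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:main}. There is $\epsilon>0$ with the following property. If, for some constant $c$,
\[
b(D)\le c\cdot h^0(X,D)^{\epsilon}\qquad\text{for all }D\in\Cl(X),
\]
then $\PsAut(X,\Delta)$ acts on $\Eff^+(X)$ with a rational polyhedral fundamental domain. In particular, this holds if $\Cox(X)$ is finitely generated up to symmetry.
\end{introthm}

By a criterion of Looijenga \cite{Loo14}, it suffices to control the vertices of the convex hull of the big integral classes. We observe that only boundedly many classes lie below a fixed multiple of a vertex. A bound on $b$ therefore bounds the number of sections of that multiple, and then the volume of the vertex. We conclude with Birkar's boundedness theorem \cite{Bir23} and the finiteness of polarized models, which goes back to Szendr\H{o}i \cite{Sze99} and is due in general to Serebrennikov \cite{Ser26}.

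\medskip
The literal analogue of the theorem of Hu and Keel would be the equivalence of (1) and (4) for every variety. It is false, already just outside the klt range.

\begin{introthm}\label{thm:example}
There is a smooth projective fourfold $X$ with finitely generated class group and disjoint smooth prime divisors $E_1,E_2$ such that:
\begin{enumerate}
\item $K_X+E_1+E_2\sim0$;
\item $\Cox(X)$ is finitely generated up to symmetry;
\item $\PsAut(X)$ has no rational polyhedral fundamental domain on $\Eff^+(X)$, and $X$ is not a Morrison--Kawamata dream space.
\end{enumerate}
\end{introthm}

We leave open whether condition (2) of Theorem~\ref{thm:main} implies (1) for arbitrary varieties.

\section{Preliminaries}

We work over $\cc$. Throughout, $X$ is a normal projective $\qq$-factorial variety of dimension $n\ge1$ with finitely generated class group. Then $H^1(X,\oo_X)=0$, and numerical and $\rr$-linear equivalence coincide. The map $\Cl(X)\to N^1(X)_\rr$ has finite kernel, and its image $\Lambda$ is a lattice of rank $\rho$. We write $\BigC(X)\subset\Eff(X)\subset\Eff^+(X)$ for the big cone, the effective cone and the cone defined above. A class $D\in\Cl(X)$ is \emph{effective} if $h^0(X,D)>0$.

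A \emph{klt Calabi--Yau pair} is a klt pair $(X,\Delta)$ with rational boundary and $K_X+\Delta\sim_\qq0$. We say that \emph{good minimal models exist in dimension $n$} if every $n$-dimensional projective klt pair with real boundary and pseudo-effective log canonical divisor has one.

The ring $\Cox(X)=\bigoplus_{D\in\Cl(X)}H^0(X,D)$ is a domain \cite[Theorem~1.5.1.1]{ADHL15}. Let $\mathfrak m$ be the sum of its pieces of nonzero degree. By the graded Nakayama lemma, $b(D)=\dim(\mathfrak m/\mathfrak m^2)_D$. The space $(\mathfrak m^2)_D$ is spanned by the sections whose divisor is a sum of two nonzero effective divisors. Hence $b$ is invariant under $\PsAut(X)$.

\begin{definition}[{\cite[Theorem~1.3]{CLLZ25}, \cite[Definition~3.1]{OYZ26}}]\label{def:MKD}
The variety $X$ is a \emph{Morrison--Kawamata dream space} if every effective $\rr$-divisor has a minimal model, and there are a rational polyhedral cone $\Pi$ and finitely many small $\qq$-factorial modifications $f_i\colon X\dashrightarrow X_i$ such that:
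\begin{enumerate}
\item $\PsAut(X)\cdot\Pi=\overline{\Mov}(X)\cap\Eff(X)$;
\item the cones $\Pi\cap f_i^*\Nef(X_i)$ are rational polyhedral and cover $\Pi$;
\item effective $\rr$-divisors with class in $\Pi\cap f_i^*\Nef(X_i)$ are semiample on $X_i$.
\end{enumerate}
\end{definition}

Let $C$ be a nonempty open convex cone in $\Lambda_\rr$ whose closure contains no line, where $\Lambda$ is any lattice. Let $C^+$ be the convex hull of the rational points of $\overline C$. A \emph{vertex} of $C$ is an extreme point of the convex hull of $C\cap\Lambda$.

\begin{theorem}[{\cite[2.2, 3.8, 4.1, 4.14]{Loo14}}]\label{thm:Loo}
Let $\Gamma\subset\operatorname{GL}(\Lambda)$ preserve $C$.
\begin{enumerate}
\item The convex hull of $C\cap\Lambda$ is locally polyhedral, hence closed.
\item \textup{(Siegel property)} For rational polyhedral cones $\Pi_1,\Pi_2\subset C^+$, the set of cones $\{\gamma\Pi_1\cap\Pi_2\mid\gamma\in\Gamma\}$ is finite.
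\item The following are equivalent:
\begin{enumerate}
\item $C\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset C^+$;
\item the same holds for the open dual cone of $C$;
\item $\Gamma$ has finitely many orbits on the vertices of $C$.
\end{enumerate}
\item In case \textup{(a)} we have $\Gamma\cdot\Pi=C^+$. Moreover, for a rational point $\xi$ of the open dual cone with trivial stabilizer, $\{x\in C^+\mid\xi(\gamma x)\ge\xi(x)\text{ for all }\gamma\in\Gamma\}$ is a rational polyhedral fundamental domain.
\end{enumerate}
\end{theorem}

When the conditions in (3) hold, the action is said to be of \emph{polyhedral type}.

\begin{theorem}[{\cite[Corollaries~1.4 and~1.6]{Bir23}}]\label{thm:Bir}
Consider klt Calabi--Yau pairs $(Y,\Delta_Y)$ of fixed dimension with coefficients in a fixed finite set.
\begin{enumerate}
\item There is $m>0$ such that $|mN|$ defines a birational map for every such pair and every big integral divisor $N$ on it.
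\item If $N$ ranges over effective nef and big integral divisors of bounded volume, then the pairs $(Y,\Supp(\Delta_Y+N))$ form a bounded family.
\end{enumerate}
\end{theorem}

\section{Cox rings of Morrison--Kawamata dream spaces}

In this section we separate Definition~\ref{def:MKD} into a condition on the ring and a condition on the cone. The arguments are applications of the geography of models in \cite{CLLZ25,KKL16,SC11}.

\begin{lemma}\label{lem:local}
Suppose that $X$ is a Morrison--Kawamata dream space, or that $X$ underlies a klt Calabi--Yau pair and good minimal models exist in dimension $n$. Then $\mathcal R(\Pi)$ is finitely generated for every rational polyhedral cone $\Pi\subset\Eff(X)$.
\end{lemma}

\begin{proof}
Every effective $\rr$-divisor $D$ has a good minimal model. In the first case this is \cite[Theorem~1.3]{CLLZ25}, and in the second it follows from $\delta D\sim_\rr K_X+\Delta+\delta D$. Choose effective Cartier divisors whose classes generate $\Pi$. The cone of divisors that they span is a finite union of relatively open rational polyhedral cones $\sigma$, on each of which all divisors have the same weak minimal models. See \cite[Theorem~1.4]{CLLZ25} for the first case, and \cite[Theorem~3.4]{SC11} or \cite[\S2]{LZ25} for the second.

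A minimal model $X\dashrightarrow Y$ of one member of $\sigma$ is thus a weak minimal model of all members of $\overline\sigma$. These are semiample on $Y$, because any two weak minimal models of a divisor give the same pullback on a common resolution. By Zariski's lemma \cite[Lemma~2.8]{HK00}, suitable multiples of the generators of $\overline\sigma$ have a finitely generated multisection ring. The domain $\mathcal R(\overline\sigma)$ is integral over the image of that ring and lies in a finitely generated field, so it is finitely generated. Finally, $\mathcal R(\Pi)$ is the sum of the rings $\mathcal R(\overline\sigma)$.
\end{proof}

\begin{proposition}\label{prop:MKD}
The variety $X$ is a Morrison--Kawamata dream space if and only if $\Cox(X)$ is locally finitely generated and the action of $\PsAut(X)$ on $\BigC(X)$ is of polyhedral type. In that case $\Cox(X)$ is finitely generated up to symmetry.
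\end{proposition}

\begin{proof}
Let $X$ be a Morrison--Kawamata dream space. By \cite[Theorem~1.6]{CLLZ25}, there is a rational polyhedral cone $P$ with $\PsAut(X)\cdot P=\Eff(X)$. So the action is of polyhedral type, and $\Eff(X)=\Eff^+(X)$ by Theorem~\ref{thm:Loo}(4). Lemma~\ref{lem:local} gives local finite generation. In particular, $b$ is nonzero at only finitely many degrees in $P$, which proves the last assertion.

Conversely, choose a rational polyhedral cone $P$ with $\PsAut(X)\cdot P=\Eff^+(X)$, enlarged so that its interior contains an ample class. The degrees of the finitely generated ring $\mathcal R(P)$ span a closed cone containing the interior of $P$. Hence $P\subset\Eff(X)$ and $\Eff(X)=\Eff^+(X)$. Numerical and $\qq$-linear equivalence agree, so \cite[Theorem~5.4]{KKL16} applies to this ring. It decomposes $P$ into finitely many cones $\mathcal N_i$ with rational polyhedral closures, each having a birational contraction $f_i\colon X\dashrightarrow X_i$ that is a good minimal model of all its members. After translating, every effective $\rr$-divisor has a good minimal model.

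Put $\Pi=P\cap\overline{\Mov}(X)$. A minimal model of a class in $\overline{\Mov}(X)$ is small. So $\Pi$ is the union of the $\overline{\mathcal N}_i$ with $f_i$ small, and being convex it is rational polyhedral. Let $f_i$ and $f_j$ be small and $D\in\overline{\mathcal N}_j$. On a common resolution, the pullback of $f_{i*}D$ minus that of $f_{j*}D$ is linear in $D$. By the negativity lemma it is effective, and it vanishes exactly when $f_{i*}D$ is nef. Therefore $\Pi\cap f_i^*\Nef(X_i)$ is a convex finite union of faces of the $\overline{\mathcal N}_j$, and its members are semiample on $X_i$. This verifies Definition~\ref{def:MKD}.
\end{proof}

\section{Fundamental domains from Cox generators}

In this section $(X,\Delta)$ is a klt Calabi--Yau pair. Let $r$ be the least positive integer with $r(K_X+\Delta)\sim0$, let $m$ be given by Theorem~\ref{thm:Bir}(1), and set
\[
k=r\bigl(1+(n-1)m\bigr),\qquad q=|\Cl(X)_{\rm tors}|\cdot(k+1)^\rho,\qquad\epsilon=\frac1{2q}.
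\]
We first bound the volumes of the vertices of $\BigC(X)$, and then construct pseudo-automorphisms relating them.

By \cite{BCHM10}, a big integral divisor $D$ has a $\qq$-factorial minimal model $\varphi\colon X\dashrightarrow Y$. Write $D_Y=\varphi_*D$ and $\Delta_Y=\varphi_*\Delta$. Then $(Y,\Delta_Y)$ is a klt Calabi--Yau pair crepant to $(X,\Delta)$, and $D-\varphi^*D_Y$ is effective and $\varphi$-exceptional. In particular, corresponding multiples of $D$ and $D_Y$ have the same sections.

\begin{lemma}\label{lem:volume}
Every big integral divisor $D$ satisfies $\vol(D)\le(h^0(X,kD)+1)^n$.
\end{lemma}

\begin{proof}
Let $\mu\colon W\to Y$ be a log resolution of $(Y,D_Y)$ on which the moving part of $|mD_Y|$ becomes a free and big divisor $M$. Put $P=\mu^*D_Y$. Let $C$ be the smooth curve cut out by $n-1$ general members of $|M|$. Kawamata--Viehweg vanishing, applied to the Koszul resolution of $\oo_C$, shows that
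\[
H^0\bigl(W,K_W+\lceil P\rceil+(n-1)M\bigr)\longrightarrow H^0\bigl(C,K_C+\lceil P\rceil|_C\bigr)
\]
is surjective. By Riemann--Roch, the target has dimension at least $P\cdot M^{n-1}-1$. The source embeds in $H^0(Y,K_Y+(1+(n-1)m)D_Y)$. Since $-rK_Y$ is effective, its dimension is at most $h^0(Y,rK_Y+kD_Y)\le h^0(X,kD)$. As $M^n\ge1$, the Khovanskii--Teissier inequality gives $\vol(D)=P^n\le(P\cdot M^{n-1})^n$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $b(E)\le c\cdot h^0(X,E)^\epsilon$ for all $E\in\Cl(X)$. If the class of $D\in\Cl(X)$ is a vertex of $\BigC(X)$, then $h^0(X,kD)\le(1+qc)^{2q}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $E\in\Cl(X)$ such that $E$ and $kD-E$ are effective. Suppose that $E,E'\in I$ satisfy $E-E'\equiv(k+1)w$ with $w\in\Lambda$. Then
\[
(k+1)(D+w)\equiv D+(kD-E')+E
\]
is big. By symmetry $D-w$ is big as well, so $w=0$ because $D$ is a vertex. Thus the image of $I$ in $\Lambda$ injects into $\Lambda/(k+1)\Lambda$, and $|I|\le q$.

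Put $h=h^0(X,kD)$, and assume $h\ge1$. Consider a monomial of degree $kD$ in a minimal generating set. Its partial products have distinct degrees in $I$, so it has at most $q$ factors. Each factor has degree in $I$, and $h^0(X,E)\le h$ for $E\in I$. So at most $qch^\epsilon$ generators can occur. Counting monomials gives
\[
h\le(1+qch^\epsilon)^q\le(1+qc)^qh^{1/2}.\qedhere
\]
\end{proof}

The next statement is a form of the finiteness theorems of Serebrennikov \cite{Ser26}. We include a proof of the form we need. Its last step is a version of Ambro's local Torelli theorem \cite{Amb05}.

\begin{proposition}\label{prop:finite}
Fix $v>0$. Consider triples $(Y,\Delta_Y,H)$, where $(Y,\Delta_Y)$ is the image of $(X,\Delta)$ under a birational contraction and $H$ is a very ample line bundle with $H^n\le v$ and $H^{n-1}\cdot\Supp\Delta_Y\le v$. They form finitely many isomorphism classes.
\end{proposition}

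\begin{proof}
\emph{Step 1. A birational invariant:} Let $\theta$ be a rational $r$-canonical form with divisor $-r\Delta$ on $X$. Its divisor on each $Y$ is $-r\Delta_Y$. Let $V$ be a smooth projective model of the cyclic cover on which $\omega=\theta^{1/r}$ is defined. It is irreducible by minimality of $r$, and $\omega$ is a regular $n$-form because the pair is klt. Let $T\subset H^n(V,\zz)/\text{torsion}$ be the smallest saturated Hodge substructure with $\omega\in T_\cc$.

Pullback by a birational morphism of smooth projective varieties is split injective and preserves the cup product. So $T$, its cup product and its $\mu_r$-action do not depend on $V$. Since $\omega$ is primitive for every ample class, so is $T$.

\smallskip
\emph{Step 2. A flat form:} The triples occur as fibers of a family $(\mathcal Y,\mathcal D,\mathcal H)\to S$ of finite type. By Noetherian induction, we may assume that $S$ is irreducible and that they occur over a dense subset $\Sigma$. It then suffices to prove that all fibers over some dense open set are isomorphic. For this we may shrink $S$ and pass to generically finite covers.

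We may assume that $S$ is smooth, that the fibers are normal with $H^1(\oo)=0$, and that the sheaves $\oo(\pm r(K_{\mathcal Y/S}+\mathcal D))$ are flat and commute with base change. By semicontinuity, both have sections on the generic fiber. So we may assume $r(K_{\mathcal Y/S}+\mathcal D)\sim0$. An equivariant resolution of the associated cyclic cover gives a smooth projective family $\mathcal V\to S$, whose fibers over $\Sigma$ are models of $V$. Let $\mathbb V$ be its primitive integral cohomology of degree $n$, modulo torsion.

For $s\in\Sigma$, Step~1 gives an equivariant isometric embedding of Hodge structures $u_s\colon T\to\mathbb V_s$. This is an integral Hodge class in $\Hom(T,\mathbb V_s)$ whose norm is independent of $s$. By \cite[Theorem~1.1]{CDK95}, the integral Hodge classes of bounded norm in a polarized variation form an algebraic variety finite over $S$. Some irreducible component containing one of the $u_s$ dominates $S$. After base change to it, we obtain a flat equivariant embedding $u\colon T\to\mathbb V$ of Hodge structures. The class $u(\omega)$ is nonzero, monodromy invariant and of type $(n,0)$. By the invariant cycle theorem \cite[4.1.1]{Del71}, it is the restriction of a regular $n$-form $\Omega$ on $\mathcal V$. We may take $\Omega$ in the same $\mu_r$-eigenspace as $\omega$.

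\smallskip
\emph{Step 3. Triviality of the family:} Consider a horizontal prime divisor on $\mathcal Y$, with coefficient $\delta\in[0,1)$ in $\mathcal D$. At a general point of it, complete local coordinates on $S$ by fiber coordinates $z_1,\dots,z_n$ so that the divisor is $\{z_1=0\}$. Then $\Omega=z_1^{-\delta}\eta$ for a meromorphic form $\eta$. Since $\Omega$ is regular on the cover, $\eta$ is holomorphic. If $\delta>0$, the terms of $\eta$ without $dz_1$ are moreover divisible by $z_1$.

On the fibers, the ratio of $\Omega$ to the tautological relative form is thus a nonzero rational function on $\mathcal Y$ without horizontal poles. Hence it comes from $S$, and the coefficient of $dz_1\wedge\dots\wedge dz_n$ in $\eta$ is a unit.

A vector field on $S$ has a unique rational lift $\zeta$ to $\mathcal Y$ such that $\iota_\zeta\Omega$ restricts to zero on the fibers. By the local description, $\zeta$ has no horizontal poles and is tangent to $\Supp\mathcal D$. After shrinking $S$, the lifts of a frame of $T_S$ are regular, by normality. Their flows identify nearby fibers as pairs. They preserve the first Chern class of $\mathcal H$, and hence $\mathcal H$ itself because $H^1(\oo)=0$. As $S$ is connected, all fibers are isomorphic.
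\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $D$ range over the integral divisors whose class is a vertex of $\BigC(X)$. By Theorem~\ref{thm:Loo}, we must show that their classes form finitely many orbits. Their volumes are bounded by Lemmas~\ref{lem:volume} and~\ref{lem:count}.

\smallskip
\emph{Step 1. Minimal models:} Take a minimal model $\varphi\colon X\dashrightarrow Y$ of $D$ and a divisor $N\in|mD_Y|$. By Theorem~\ref{thm:Bir}(2), there is a very ample $H$ on $Y$ with $H^n$ and $H^{n-1}\cdot\Supp(\Delta_Y+N)$ bounded. By Proposition~\ref{prop:finite}, we may compose $\varphi$ with an isomorphism and assume that $(Y,\Delta_Y,H)$ is fixed.

The big divisors $N_{\rm red}$ have bounded degree, so they have finitely many classes. Hence $N-\delta H$ is pseudo-effective for a uniform $\delta>0$. Since $N$ is nef, $N^n\ge\delta^{n-1}N\cdot H^{n-1}$. So $D_Y$ has bounded degree, and we may assume that its class in $\Cl(Y)$ is fixed.

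\smallskip
\emph{Step 2. Pseudo-automorphisms:} The divisors $E_i$ contracted by $\varphi$ have nonpositive discrepancy for $(Y,\Delta_Y)$. A klt pair has only finitely many such exceptional divisors \cite[Proposition~2.36]{KM98}. So we may assume that the $E_i$ define a fixed set of valuations of $\cc(Y)$.

Write $D=\varphi^*D_Y+\sum a_iE_i$ with $a_i\ge0$. If $a_i\ge1$, then both $D+E_i$ and $D-E_i$ are big, which is impossible for a vertex. Hence $D=\lceil\varphi^*D_Y\rceil$. Now suppose that $(D',\varphi')$ has the same fixed data. Then $g=\varphi'^{-1}\circ\varphi$ is crepant and is an isomorphism in codimension one. So $g\in\PsAut(X,\Delta)$ and $g^*D'\sim D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, conditions \textup{(1)--(3)}]
Proposition~\ref{prop:MKD} gives (1)$\Rightarrow$(2), and the invariance of $b$ gives (2)$\Rightarrow$(3). Theorem~\ref{thm:cone} and Proposition~\ref{prop:MKD} give (3)$\Rightarrow$(1).
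\end{proof}

\section{Non-vanishing from Cox generators}

To treat condition (4), we must show that rational pseudo-effective classes lie in $\Eff(X)$. Given a counterexample $D$, we produce many sections of $B+jD$ for a suitably minimal effective divisor $B$. We then show that finitely many orbits of generators cannot account for them. Reduction maps are used for related purposes in \cite{GL13,LP20}.

A \emph{fibration} $\pi\colon X\dashrightarrow Y$ is a dominant rational map of normal projective varieties with $\cc(Y)$ algebraically closed in $\cc(X)$. We denote a smooth resolution of it by $\mu\colon W\to X$ and $\pi_W\colon W\to Y$, and we put $\pi^*=\mu_*\pi_W^*$. Let $P_\sigma$ and $N_\sigma$ be the positive and negative parts of Nakayama's decomposition. Recall that $\kappa_\sigma=0$ if and only if $P_\sigma\equiv0$ \cite[V.1.12]{Nak04}.

We say that a pseudo-effective $\rr$-divisor $D$ \emph{descends along} $\pi$ if, on suitable smooth models, $P_\sigma(\mu^*D)\equiv P_\sigma(\pi_W^*D')$ for a pseudo-effective $\rr$-divisor $D'$ on $Y$. For a surjective morphism $h$ of smooth projective varieties, $P_\sigma(h^*L)=P_\sigma(h^*P_\sigma(L))$ by \cite[III.1.8, III.5.16]{Nak04}. So descent persists on higher models and is transitive. We write $\vol_{W|C}(L)$ for the limit of the restricted volumes $\vol_{W|C}(L+\delta A)$ as $\delta\to0^+$, with $A$ ample.

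\begin{theorem}[{Lehmann \cite{Leh15}; see also \cite[\S2]{GL13}}]\label{thm:Leh}
Let $D$ be a pseudo-effective $\rr$-Cartier divisor on a normal projective variety.
\begin{enumerate}
\item If $\mu^*D$ has $\kappa_\sigma=0$ on a general fiber of $\pi_W$, then $D$ descends along $\pi$.
\item There is a fibration $\pi$, with a resolution, such that $P_\sigma(\mu^*D)$ is numerically trivial on a general fiber, and $\vol_{W|C}(\mu^*D)>0$ for each irreducible curve $C$ through a very general point that is not contracted by $\pi_W$.
\end{enumerate}
\end{theorem}

Call a pseudo-effective $\rr$-divisor $D'$ on a smooth projective variety $Y$ \emph{full} if $\vol_{Y|C}(D')>0$ for every irreducible curve $C$ through a very general point.

\begin{lemma}\label{lem:descent}
Suppose that $D$ descends along $f\colon X\dashrightarrow Z$.
\begin{enumerate}
\item On a higher smooth model of $Z$ we have $D\sim_\rr f^*D'+N$, with $D'$ pseudo-effective and $N\ge0$.
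\item There is a fibration $\pi\colon X\dashrightarrow Y$ with $Y$ smooth and $\cc(Y)\subset\cc(Z)$ such that $D\sim_\rr\pi^*D'+N$, with $D'$ full and $N\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use flattening to choose models on which every prime divisor of $W$ with image of codimension at least two in $Z$ is $\mu$-exceptional. Replace $D'$ by $P_\sigma(D')$, which is a limit of movable classes. Then $N_\sigma(f_W^*D')$ is $\mu$-exceptional, and we push forward to $X$.

For (2), take $\pi$ with $\dim Y$ minimal among the fibrations with $\cc(Y)\subset\cc(Z)$ along which $D$ descends. Take $D'$ as in the proof of (1). By Theorem~\ref{thm:Leh}(1), applied to the positive part, $D'$ descends along the fibration given by Theorem~\ref{thm:Leh}(2). That fibration is birational by minimality. So $D'$ becomes full after pullback to a higher model.
\end{proof}

\begin{lemma}\label{lem:Seshadri}
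Let $D'$ be full on $Y$, with $d=\dim Y\ge1$. Let $H$ be an ample $\qq$-divisor and $s>0$. For all $t\gg0$, there are a resolution $\nu\colon Y_1\to Y$ and an ample $\rr$-divisor $M\le\nu^*(H+tD')$ whose Seshadri constant at a very general point exceeds $s$.
\end{lemma}

\begin{proof}
After rescaling, $H=3A$ with $A$ very ample. For $i\ge1$, choose a $\qq$-divisor $L_i$ close to $(1-2^{-i})A+iD'$, so that $L_i-iD'$ and $A+iD'-L_i$ are ample and $L_{i+1}-L_i$ is big. For sufficiently divisible $j$, let $M_{ij}$ be $1/j$ times the moving part of $|jL_i|$ on a resolution. Write $M_{ij}\cdot C$ for its degree on the strict transform of a curve $C$.

Let $y$ be very general. For every irreducible curve $C$ through $y$,
\[
\sup_jM_{ij}\cdot C\ge\vol_{Y|C}(L_i)\ge i\vol_{Y|C}(D'),
\]
so these degrees are unbounded. A multiple of each $L_{i+1}-L_i$ has a section not vanishing at $y$. Hence any two of the functions $C\mapsto M_{ij}\cdot C$ are dominated by a third.

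Fix $c\ge1$. The irreducible curves through $y$ with $A\cdot C\le c$ form a bounded family, on which these functions are constructible. A countable constructible cover of a complex scheme of finite type has a finite subcover. So a single $M_{ij}$ has degree greater than $c$ on all these curves. For fixed $(i,j)$ this is a constructible condition on $y$. Hence one pair $(i,j)$ works for all $y$ in a dense open set $U$. Let $\nu$ be the corresponding resolution.

Let $V$ be a subvariety of dimension $e\ge1$ meeting $U$, with strict transform $V_1$. Let $C$ be its intersection with $e-1$ general members of $|A|$. Then
\[
(\nu^*A+M_{ij})^e\cdot V_1\ge A\cdot C+M_{ij}\cdot C>c.
\]
By \cite[Theorem~3.1]{EKL95}, if a nef and big divisor has degree at least $(e\alpha)^e$ on all $e$-dimensional subvarieties through very general points, for all $e$, then its Seshadri constant at a very general point is at least $\alpha$. So that of $\nu^*A+M_{ij}$ exceeds $s$ for large $c$. For $t\ge i$, the divisor $\nu^*(H+tD')-\nu^*A-M_{ij}$ is big. Write it as the sum of an ample and an effective $\rr$-divisor, and add the ample one to $\nu^*A+M_{ij}$.
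\end{proof}

Let $(X,\Delta)$ be a klt Calabi--Yau pair. We write $\cc(X)^*\otimes\rr$ additively. An element $\phi$ of it is \emph{small} if $a(E)+\ord_E\phi>0$ for every prime divisor $E$ over $X$, where $a(E)$ is the log discrepancy for $(X,\Delta)$. In a finite-dimensional subspace this can be tested on one log resolution, so it holds near the origin.

\begin{lemma}\label{lem:jets}
Let $\pi\colon X\dashrightarrow Y$ be a fibration with $Y$ smooth of dimension $d$. Let $K\supset\cc$ be a subfield that is algebraically closed in $\cc(X)$ and does not contain $\cc(Y)$. Let $M$ be an ample $\rr$-divisor on $Y$ whose Seshadri constant at a very general point exceeds $s+d$, where $s\in\zz_{>0}$. If $\phi$ is small, then $H^0(X,\lceil\pi^*M+\divv\phi\rceil)$ contains $s+1$ functions that are linearly independent over $K$.
\end{lemma}

\begin{proof}
Take for $W$ a log resolution of all the data. Write $K_W+\Delta_W=\mu^*(K_X+\Delta)$, and put
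\[
Q=\lceil\pi_W^*M+\divv\phi-\Delta_W\rceil,\qquad\mathcal F=\pi_{W*}\oo_W(Q).
\]
Then $\mu_*Q\le\lceil\pi^*M+\divv\phi\rceil$. Since $\phi$ is small, the horizontal part of $Q$ is effective. So the function $1$ is a section of $\mathcal F$ near a very general point $y$.

We have $Q\sim_\rr K_W+\Theta+\pi_W^*M$, where $\Theta$ has simple normal crossing support and coefficients in $[0,1)$. Blow up $y$ and its fiber. Let $E$ be the exceptional divisor over $y$, and omit pullbacks from the notation. On the blow-up $W'$ of $W$,
\[
Q-(s+1)E\sim_\rr K_{W'}+\Theta+\bigl(M-(s+d)E\bigr),
\]
and the last summand is ample on the blow-up of $Y$. We may perturb $\Theta$ and $M$ to be rational in this relation. Koll\'ar's vanishing theorem \cite[Corollary~10.15]{Kol95} then shows that the direct image of the left side has no higher cohomology. Thus $H^1(Y,\mathcal F\otimes\mathfrak m_y^{s+1})=0$.

Choose $t\in\cc(Y)\setminus K$ and a $K$-derivation $\partial$ of $\cc(X)$ with $\partial t=1$. By the vanishing, there are $g_0,\dots,g_s\in H^0(Y,\mathcal F)$ such that $g_j$ has the same $s$-jet at $y$ as $(t-t(y))^j$. At a general point of the fiber over $y$, we get $\partial^ig_j=j!\,\delta_{ij}$ for $0\le i,j\le s$. So the Wronskian of the $g_j$ is nonzero.
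\end{proof}

The last ingredient is convex geometry.

\begin{lemma}\label{lem:convex}
Let $\Gamma$ act on $C$ with polyhedral type, and let $x\in\overline C\cap\Lambda$.
\begin{enumerate}
\item If $x\notin C$, then some nonzero integral linear form $\ell$, nonnegative on $C$, vanishes at $x$.
\item For every integral linear form $\ell$ nonnegative on $C$ and every $k\ge0$, the set $\{x'\in\Gamma x\mid\ell(x')\le k\}$ is a finite union of $\Stab(\ell)$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v_0\in C\cap\Lambda$. For (1), take nonzero integral forms $\xi_i$, nonnegative on $C$, generating a cone whose translates cover the open dual cone. Put $c=\max_i\xi_i(v_0)$. If (1) fails, then $\xi_i(\gamma x)\ge1$ for all $i$ and $\gamma$. Each $\xi$ in the open dual cone has the form $(\sum a_i\xi_i)\circ\gamma$ with $a_i\ge0$, so $\xi(cx)\ge\xi(\gamma^{-1}v_0)$. Hence no such $\xi$ strictly separates $cx$ from the convex hull of $C\cap\Lambda$. This hull is closed and has recession cone $\overline C$, so it contains $cx$. Then $x\in C$, a contradiction.

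For (2), we prove the equivalent statement that $\mathcal L=\{\ell'\in\Gamma\ell\mid\ell'(x)\le k\}$ is finite modulo $\Stab(x)$. The translates of the domain in Theorem~\ref{thm:Loo}(4) meet along faces, so they define an invariant fan with support $C^+$. Let $\sigma$ be the smallest cone of this fan containing $x$. We use descending induction on $\dim\sigma$. If $x\in C$, then $\mathcal L$ is finite. Otherwise the linear span $\langle\sigma\rangle$ does not meet $C$.

Let $\ell'\in\mathcal L$, and choose $v\in\Gamma v_0$ with $\ell'(v)=\ell(v_0)$. By the Siegel property, $v+px$ lies in one cone $\tau$ of the fan for all large $p$. Then $x\in\tau$, and the Siegel property also shows that such cones are finite in number modulo $\Stab(x)$. So we may assume that $\tau$ is fixed. Write
\[
v=\sum a_iu_i+w,\qquad a_i\ge0,\quad w\in\langle\sigma\rangle,
\]
where the $u_i$ are the primitive generators of $\tau$ outside $\sigma$. Since $v$ is a lattice point outside $\langle\sigma\rangle$, the sum $\sum a_i$ has a uniform positive lower bound.

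The bound $\ell'(x)\le k$ leaves finitely many possibilities for $\ell'|_{\langle\sigma\rangle}$. So we may assume that it equals $\ell_0|_{\langle\sigma\rangle}$ for a fixed $\ell_0\in\mathcal L$. Then
\[
\ell(v_0)\ge\ell'(v)-\ell_0(v)=\sum a_i\bigl(\ell'(u_i)-\ell_0(u_i)\bigr).
\]
Hence $\ell'(x+u_i)$ is uniformly bounded for some $i$. The smallest cone containing $x+u_i$ strictly contains $\sigma$. By induction, such forms $\ell'$ are finite in number modulo $\Stab(x+u_i)$. This group acts on that cone through a finite group, so a subgroup of finite index fixes $x$.
\end{proof}

\begin{proposition}\label{prop:nonvanishing}
Let $(X,\Delta)$ be a klt Calabi--Yau pair, and assume that good minimal models exist in dimension $n$. If $\Cox(X)$ is finitely generated up to symmetry, then $\Eff(X)=\Eff^+(X)$.
\end{proposition}

\begin{proof}
For $x\in\Eff^+(X)$, let $F(x)$ be the smallest face of $\Eff^+(X)$ containing $x$.

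\smallskip
\emph{Step 1. Faces of effective divisors:} Let $E$ be an effective $\qq$-divisor. Its good minimal model gives a fibration $f\colon X\dashrightarrow Z$ and an ample $\qq$-divisor $H_Z$ with $E-f^*H_Z\in\Eff(X)$. On a general fiber of $f_W$, the divisor $\mu^*E$ is $\qq$-linearly equivalent to an effective divisor that is exceptional over the fiber of the minimal model. So it has $\kappa_\sigma=0$ there, and the same follows for every class in $F(E)$. By Theorem~\ref{thm:Leh}(1), every class in $F(E)$ descends along $f$.

If $F(D)=F(E)$, then $D-\delta f^*H_Z\in F(E)$ for small $\delta>0$. Lemma~\ref{lem:descent}(1) gives $D\sim_\rr f^*(D'+\delta H_Z)+N$ with $D'+\delta H_Z$ big. Hence $D\in\Eff(X)$.

\smallskip
\emph{Step 2. Extremal choices:} Suppose that the proposition fails. Choose a pseudo-effective integral divisor $D\notin\Eff(X)$ for which $F=F(D)$ has maximal dimension. As $D$ is not big, $F$ is a proper face. Let $F'$ be minimal among the faces strictly containing $F$. Rational classes in the relative interior of $F'$ lie in $\Eff(X)$.

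By Theorem~\ref{thm:cone}, the action of $\PsAut(X)$ on $\BigC(X)$ is of polyhedral type. This passes to the stabilizer of the face $F'$ acting on its relative interior \cite[Proposition~3.6]{GLSW24}. By Lemma~\ref{lem:convex}(1), there is a nonzero integral form $\ell$ on $\langle F'\rangle$, nonnegative on $F'$, with $\ell(D)=0$. By minimality of $F'$, its zero set in $F'$ is $F$. Choose an effective integral divisor $B$ in $F'$ with $\ell(B)$ positive and minimal.

Then $F(B+D)=F'$, so $B+D\in\Eff(X)$. Apply Step~1 to $B+D$ and then Lemma~\ref{lem:descent}(2) to $D$. We obtain a fibration $\pi\colon X\dashrightarrow Y$, a full divisor $D'$ and a sufficiently small ample $\qq$-divisor $H$ on $Y$ such that
\begin{equation}\label{eq:two}
B+D\ge\pi^*H-\divv\phi_1,\qquad D\ge\pi^*D'-\divv\phi_2
\end{equation}
for some $\phi_1,\phi_2\in\cc(X)^*\otimes\rr$.

Let $E$ be an effective integral divisor in the relative interior of $F\cap\Eff(X)$, possibly zero. Let $K\subset\cc(X)$ be the function field of the base of its Iitaka fibration. It is generated by the ratios of sections of the effective classes in $F$, so pseudo-automorphisms preserving $F$ preserve $K$. If $\cc(Y)\subset K$, then $\pi^*H\in F$. The class $D+\pi^*H$ then lies in the relative interior of $F$, and it lies in $\Eff(X)$ by \eqref{eq:two}. By Step~1 this forces $D\in\Eff(X)$. Hence $\cc(Y)\not\subset K$.

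For $x\in\Cl(X)$, let $\rk(x)$ be the dimension of the $K$-span of $H^0(X,x)$ in $\cc(X)$.

\smallskip
\emph{Step 3. The numbers $\rk(B+jD)$ are unbounded:} Fix a sufficiently small $\delta>0$. By Dirichlet's approximation theorem, for infinitely many integers $j>0$ there is $\psi_j\in\cc(X)^*$ such that $\phi=\psi_j-(j-\delta)\phi_2-\delta\phi_1$ is small. Since $B\ge0$, \eqref{eq:two} gives
\[
B+jD+\divv\psi_j\ge\pi^*\bigl(\delta H+(j-\delta)D'\bigr)+\divv\phi.
\]
The left side is integral. So for large $j$ it is at least $\lceil\pi^*M+\divv\phi\rceil$, where $M$ is given by Lemma~\ref{lem:Seshadri} on a higher model of $Y$ and has arbitrarily large Seshadri constant. Lemma~\ref{lem:jets} proves the claim.

\smallskip
\emph{Step 4. The numbers $\rk(B+jD)$ are bounded:} Let $R(x)$ be the supremum of $\rk(x+e)$ over the effective classes $e$ in $F$. For each such $e$, some $iE-e$ is effective, so $R(x)=\sup_i\rk(x+iE)$. This is finite, because $E$ is exceptional on the general fiber of its Iitaka fibration in the sense of Step~1. The function $R$ is invariant under pseudo-automorphisms preserving $F$.

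Suppose that $B+jD$ is effective. It is a sum of degrees of minimal generators, all lying in the face $F'$. By minimality of $\ell(B)$, exactly one of them, say $x$, lies outside $F$. Thus $\ell(x)=\ell(B)$ and $\rk(B+jD)\le R(x)$.

By hypothesis and the Siegel property, a fundamental domain for $F'$ contains finitely many degrees of minimal generators. So these degrees form finitely many $\Stab(F')$-orbits in $F'$. By Lemma~\ref{lem:convex}(2), those with $\ell(x)=\ell(B)$ form finitely many orbits under the stabilizer of $\ell$, which preserves $F$. Hence $R(x)$ is bounded independently of $j$. This contradicts Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, condition \textup{(4)}]
Clearly (2) implies (4). If good minimal models exist in dimension $n$, then (4) implies (2) by Proposition~\ref{prop:nonvanishing} and Lemma~\ref{lem:local}.
\end{proof}

\section{A plt Calabi--Yau fourfold}

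We start from a threefold of Schoen \cite{Sch88}, on which two groups of translations act independently. A $\pp^1$-bundle over it retains enough translations to generate the Cox ring, but too few to cover the cone.

Let $f_i\colon S_i\to\pp^1$, for $i=1,2$, be rational elliptic surfaces with zero sections $o_i$, irreducible fibers and disjoint sets of critical values. Then $Y=S_1\times_{\pp^1}S_2$ is smooth with $K_Y\sim0$. Write $F$ for the class of a fiber over $\pp^1$. The two generic fibers have different places of bad reduction, so they are not isogenous. Therefore $\Pic(Y)$ is the sum of $\Pic(S_1)$ and $\Pic(S_2)$ with the two classes $F$ identified.

Let $G_i\cong\zz^8$ be the Mordell--Weil group of $S_i$, acting by translations. Choose $0\ne\sigma_i\in G_i$, and let $M_i$ be the class of the divisor $\sigma_i-o_i$. Translations fix the classes of degree zero on the generic fiber. So
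\[
\tau_*M_i=M_i+\chi_i(\tau)F\qquad(\tau\in G_i)
\]
for a homomorphism $\chi_i\colon G_i\to\zz$. We have $\chi_i(\sigma_i)\neq0$, since otherwise $o_i+jM_i$ would be the class of a section for every $j\in\zz$. Put
\[
M=M_1+M_2,\qquad p\colon X=\pp\bigl(\oo_Y\oplus\oo_Y(M)\bigr)\to Y.
\]
Let $E_1,E_2$ be the sections given by the two summands, ordered so that $E_1-E_2\sim p^*M$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For (1), we have $K_X+E_1+E_2\sim p^*K_Y\sim0$.

For (2), let $L_i$ be a line bundle on $S_i$. The direct image of $L_1\boxtimes L_2$ on $\pp^1$ is $f_{1*}L_1\otimes f_{2*}L_2$, and both factors split into line bundles. Hence $\Cox(Y)$ is generated by $\Cox(S_1)$ and $\Cox(S_2)$. Decomposing sections under the fiberwise action of $\mathbb G_m$ shows that $\Cox(X)$ is generated by $\Cox(Y)$ and the equations of $E_1$ and $E_2$.

Each $S_i$ underlies a klt Calabi--Yau pair, so it is a Morrison--Kawamata dream space by \cite{Tot10} and the minimal model program for surfaces. The stabilizer of $F$ in the orthogonal group of $\Pic(S_i)$ is virtually $\zz^8$, so $G_i$ has finite index in the image of $\Aut(S_i)$. By Proposition~\ref{prop:MKD}, $\Cox(S_i)$ is generated in finitely many orbits of degrees under any subgroup of finite index in $G_i$. The group
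\[
G=\{(\tau_1,\tau_2)\in G_1\times G_2\mid\chi_1(\tau_1)+\chi_2(\tau_2)=0\}
\]
projects onto such a subgroup of each $G_i$. It fixes $M$, so its elements lift to automorphisms of $X$. This proves (2).

For (3), note that $Y$ is not uniruled, so $p$ is the maximal rationally connected fibration. A pseudo-automorphism of $X$ therefore preserves the degree on a general fiber, and hence the subspace $p^*N^1(Y)_\rr$. Neither $M$ nor $-M$ is effective, so $h^0(X,E_i)=1$. A prime divisor with $h^0=1$ is $\mathbb G_m$-invariant, so $E_1$ and $E_2$ are the only horizontal ones. Consequently, $\PsAut(X)$ acts on $\Pic(Y)$ through a group $\Gamma$ that preserves $\BigC(Y)$ and $\{\pm M\}$.

Suppose that the action on $\BigC(X)$ is of polyhedral type. Intersecting a fundamental domain with $p^*N^1(Y)_\rr$ gives a rational polyhedral cone $\Pi$ with $\Gamma\cdot\Pi=\Eff^+(Y)$. Let $\widehat\Gamma$ be the group of all automorphisms of $\Pic(Y)$ preserving $\BigC(Y)$. Let $\tau\in\widehat\Gamma$ be induced by $(\sigma_1,0)$, and let $A$ be an ample class. For each $j\in\zz$, choose $\gamma_j\in\Gamma$ with $\gamma_j^{-1}\tau^jA\in\Pi$. The set $\Pi\cap\widehat\Gamma A$ is finite by the Siegel property, and the stabilizer of the interior point $A$ is finite. So the elements $\gamma_j^{-1}\tau^j$ take finitely many values, and $\tau^j\in\Gamma$ for some $j\ne0$. But
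\[
\tau^jM=M+j\chi_1(\sigma_1)F\neq\pm M,
\]
a contradiction. Thus there is no rational polyhedral fundamental domain, and $X$ is not a Morrison--Kawamata dream space by Proposition~\ref{prop:MKD}.
\end{proof}

\end{document}
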